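\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The Range of the Miura Map]{The Range of the Miura Map from One Complex Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kappeler, Perry, Shubin, and Topalov proved that a real distribution
$q\in H^{-1}_{\loc}(\R)$ has the form $r'+r^2$, with $r\in L^2_{\loc}(\R)$ real,
precisely when $L_q=-d^2/dx^2+q$ is nonnegative. We give a short, self-contained
proof based on the classical amplitude--phase representation. The equation
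$L_qz=0$ always has a complex solution $z=\rho e^{i\theta}$ with $\rho>0$ and
$\theta$ strictly increasing. If $L_q\ge0$, one explicit test function shows that
$\theta$ varies by at most $\pi$, and then $\rho\sin(\theta-\inf\theta)$ is a
positive solution. No study of zeros, no eigenvalue problem, and no exhaustion by
bounded intervals is needed. We also obtain short proofs of their theorems on the
image of $H^\beta(\R)$ and on the fibres of the Miura map.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

By the Miura map one means the transformation
\[
B(r)=r'+r^2 ,
\]
found in \cite{Miura} as a link between the modified Korteweg--de Vries equation
and the Korteweg--de Vries equation. Its connection with the Schr\"odinger operator
$L_q=-d^2/dx^2+q$ comes from the formal identity
\[
L_{B(r)}=(-\partial_x-r)(\partial_x-r),
\]
which shows that potentials in the range of $B$ give nonnegative operators.

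The purpose of this note is to give a simple proof of the converse for
distributional potentials, which is the main theorem of Kappeler, Perry, Shubin,
and Topalov \cite{KPST}. We regard $B$ as a map from the real functions in
$L^2_{\loc}(\R)$ to $H^{-1}_{\loc}(\R)$, with range $\Ran(B)$. The notation
$L_q\ge0$ means that $(L_q\varphi,\varphi)\ge0$ for every
$\varphi\in\mathcal C_0^\infty(\R)$.

\begin{theorem}[{\cite[Theorem 1.1]{KPST}}]\label{thm.main}
For real $q\in H^{-1}_{\loc}(\R)$, each of the following conditions implies the
other two.
\newline(i) There is a real $r\in L^2_{\loc}(\R)$ with $q=r'+r^2$.
\newline(ii) Some everywhere positive $y\in H^1_{\loc}(\R)$ satisfies $L_qy=0$.
\newline(iii) $L_q\ge0$.
\end{theorem}

The difficulty lies in (iii)$\Rightarrow$(ii). The proof in \cite{KPST} shows that
solutions change sign at their zeros, that the lowest Dirichlet eigenvalue of each
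bounded interval is strictly positive, and hence that no nontrivial solution
vanishes twice. It then sends a zero to infinity along a monotone family of
solutions and verifies that the limit is strictly positive.

We bypass all of these steps by solving the Riccati equation over the complex
numbers, where it has a global solution for \emph{every} real $q$. The real part of
that equation reads
\[
q=B(\rho'/\rho)-\rho^{-4},
\]
where $\rho>0$ is the modulus of a complex solution of $L_qz=0$. This identity and
the factorization above show at once that $L_q\ge0$ forces
$\int_\R\rho^{-2}\,dx\le\pi$. The curve $z$ then lies in an open half-plane, and a
rotation makes its imaginary part positive. The amplitude--phase representation
goes back to Bohl \cite{Bohl}. Our contribution is the observation that, written in
terms of $B$, it works at $H^{-1}_{\loc}$ regularity and proves the theorem using
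only the two identities that the easy implications already require.

The other two theorems on the Miura map in the introduction of \cite{KPST} follow
quickly. The first concerns the restriction $B_\beta$ of $B$ to the real functions
in $H^\beta(\R)$.

\begin{theorem}[{\cite[Theorem 1.2]{KPST}}]\label{thm.sobolev}
Let $\beta\ge0$ and let $q\in H^{\beta-1}(\R)$ be real. Then $q\in\Ran(B_\beta)$
exactly when $L_q\ge0$ and $q=f'+g$ for some $f\in L^2(\R)$, $g\in L^1(\R)$.
\end{theorem}

The second concerns the fibres $B^{-1}(q)\subset L^2_{\loc}(\R)$. Write $E_1$ for
the set of $q$ whose fibre is one point, and $E_2$ for the set of $q$ whose fibre is
homeomorphic to $[0,1]$.

\begin{theorem}[{\cite[Theorem 1.3]{KPST}}]\label{thm.fibres}
The sets $E_1$ and $E_2$ partition $\Ran(B)$, and each is dense in $\Ran(B)$ for the
topology of $H^{-1}_{\loc}(\R)$.
\end{theorem}

The proof of Theorem \ref{thm.main} occupies Sections \ref{sec.pre} and
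\ref{sec.phase} and is independent of the rest of the note. No result of
\cite{KPST} is used, and the application to KdV given there is not revisited.
Appendix \ref{app.delta} contains an example. Appendix \ref{app.work} discusses
earlier work and the sources of the ideas.

\section{Preliminaries}\label{sec.pre}

\subsection{Distributions and Quadratic Forms}

All function spaces are on $\R$. The space $H^1_{\loc}$ consists of the locally
absolutely continuous functions with derivative in $L^2_{\loc}$. It is closed under
products and under division by its zero-free elements. We write $H^1_{\comp}$ for
its compactly supported elements.

Locally, a distribution $q\in H^{-1}_{\loc}$ has the form $f'+g$ with $f,g\in L^2$.
It therefore has a primitive $Q\in L^2_{\loc}$, which we take real when $q$ is real.
The bilinear pairing with $\psi\in H^1_{\comp}$ and the product with
$y\in H^1_{\loc}$ are
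\[
\langle q,\psi\rangle=-\int Q\psi'\,dx,\qquad qy=(Qy)'-Qy' ,
\]
so that $\langle qy,\psi\rangle=\langle q,y\psi\rangle$. The operator $L_q$ and its
quadratic form are given by
\[
\langle L_qy,\psi\rangle=\int y'\psi'\,dx+\langle q,y\psi\rangle,\qquad
\mathfrak t_q(\varphi)=\int|\varphi'|^2dx+\langle q,|\varphi|^2\rangle .
\]
These expressions are $H^1$-continuous in $\psi$ and $\varphi$ when the supports stay
in a fixed compact set. By mollification, the conditions $L_qy=0$ and $L_q\ge0$ may
thus be tested on all of $H^1_{\comp}$.

\subsection{Two Identities for the Miura Map}

In part (a) below we apply the formula $B(w)=w'+w^2$ to complex $w\in L^2_{\loc}$.

\begin{lemma}\label{lemma.id}
(a) If $q\in H^{-1}_{\loc}$ and $y\in H^1_{\loc}$ is a complex function without
zeros, then $L_qy=0$ if and only if $B(y'/y)=q$.
\newline(b) If $r\in L^2_{\loc}$ is real and $\varphi\in H^1_{\comp}$, then
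$\mathfrak t_{B(r)}(\varphi)=\int|\varphi'-r\varphi|^2dx$.
\end{lemma}

\begin{proof}
(a) Put $w=y'/y$. The map $\psi\mapsto\psi/y$ is a bijection of $H^1_{\comp}$, and
\[
\langle L_qy,\psi/y\rangle=\int(w\psi'-w^2\psi)\,dx+\langle q,\psi\rangle
=\langle q-B(w),\psi\rangle .
\]
(b) Insert
$\langle B(r),|\varphi|^2\rangle=\int\bigl(r^2|\varphi|^2-2r\re(\varphi'\bar\varphi)\bigr)dx$
in the definition of the form.
\end{proof}

\subsection{Existence of Solutions}

As in \cite{SS,KPST}, we use the linear system
\begin{equation}\label{eq.sys}
z'=Qz+u,\qquad u'=-Q^2z-Qu .
\end{equation}
Its coefficient matrix $M$ is locally integrable. For any initial value at $0$, the
$n$th term of the Picard series is bounded by a constant times
$\bigl|\int_0^x\|M\|\,ds\bigr|^n/n!$. The series therefore converges to a locally
absolutely continuous solution on $\R$. The first equation gives $z\in H^1_{\loc}$.
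The second says that $u'=-Qz'$, whence $z''=(Qz)'-Qz'=qz$, that is, $L_qz=0$.

\section{Positivity, Phase, and Positive Solutions}\label{sec.phase}

Here we prove Theorem \ref{thm.main}. Fix a real $q\in H^{-1}_{\loc}$, let $(z,u)$
solve \eqref{eq.sys} with $z(0)=1$ and $u(0)=i$, and put $\rho=|z|$.

\begin{lemma}\label{lemma.polar}
The function $\rho$ is everywhere positive and belongs to $H^1_{\loc}$. With
$\theta(x)=\int_0^x\rho^{-2}\,ds$, we have
\begin{equation}\label{eq.polar}
z=\rho e^{i\theta},\qquad q=B(\rho'/\rho)-\rho^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
The derivative
\[
(\bar zu)'=\bar z'(z'-Qz)-Q\bar zz'=|z'|^2-Q\,(|z|^2)'
\]
is real, so $\im(\bar zu)=1$ everywhere. Hence $z$ has no zeros,
$\rho\in H^1_{\loc}$, and $\im(z'/z)=\im(u/z)=\rho^{-2}$. Thus
\[
z'/z=\rho'/\rho+i\rho^{-2}.
\]
Integration gives the first formula in \eqref{eq.polar}. The second is the real part
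of the equation $B(z'/z)=q$, which holds by Lemma \ref{lemma.id}(a).
\end{proof}

The phase $\theta$ is $\mathcal C^1$ and strictly increasing. Its range is an open
interval $(\theta_-,\theta_+)$, possibly unbounded.

\begin{lemma}\label{lemma.pi}
If $L_q\ge0$, then $\theta_+-\theta_-\le\pi$.
\end{lemma}

\begin{proof}
Given $a<b$, put $\ell=\theta(b)-\theta(a)$ and $k=\pi/\ell$. Let
$h=\sin\bigl(k(\theta-\theta(a))\bigr)$ on $[a,b]$ and $h=0$ elsewhere. Then
$\rho h\in H^1_{\comp}$ and $(\rho h)'-(\rho'/\rho)\rho h=\rho h'$. By
\eqref{eq.polar}, Lemma \ref{lemma.id}(b), and the substitution
$s=\theta(x)-\theta(a)$, $ds=\rho^{-2}dx$,
\begin{align*}
0\le\mathfrak t_q(\rho h)&=\int_a^b\bigl(\rho^2(h')^2-\rho^{-2}h^2\bigr)\,dx\\
&=\int_0^\ell\bigl(k^2\cos^2ks-\sin^2ks\bigr)\,ds=\frac{\pi^2-\ell^2}{2\ell}.
\end{align*}
So $\theta(b)-\theta(a)\le\pi$ for all $a<b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
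Parts (a) and (b) of Lemma \ref{lemma.id} give (ii)$\Rightarrow$(i) and
(i)$\Rightarrow$(iii), respectively. Assume (iii). By Lemma \ref{lemma.pi},
$\theta_-$ is finite and $0<\theta(x)-\theta_-<\pi$ for every $x$. Hence
\[
y=\im\bigl(e^{-i\theta_-}z\bigr)=\rho\sin(\theta-\theta_-)
\]
is everywhere positive. It lies in $H^1_{\loc}$, and it solves $L_qy=0$ because $z$
does and $q$ is real. This is (ii).
\end{proof}

\section{The Image of a Sobolev Space}

Theorem \ref{thm.sobolev} follows from Theorem \ref{thm.main}, one more use of Lemma
\ref{lemma.id}(b), and a standard bootstrap.

\begin{lemma}\label{lemma.reg}
Let $r\in L^2_{\loc}$ be real and let $q=B(r)$.
\newline(a) If $q=f'+g$ with $f\in L^2$ and $g\in L^1$, then $r\in L^2$.
\newline(b) If $r\in L^2$ and $q\in H^{\beta-1}$ with $\beta\ge0$, then
$r\in H^\beta$.
\end{lemma}

\begin{proof}
(a) Let $\chi_n$ equal $1$ on $[-n,n]$, vanish outside $[-n-1,n+1]$, and be linear on
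the two remaining intervals. Then $\|\chi_n'\|_{L^2}^2=2$, and Lemma
\ref{lemma.id}(b) gives
\begin{align*}
\|\chi_n'-r\chi_n\|_{L^2}^2&=2-2\int f\chi_n\chi_n'\,dx+\int g\chi_n^2\,dx\\
&\le2+2\sqrt2\,\|f\|_{L^2}+\|g\|_{L^1}.
\end{align*}
Thus $\|r\chi_n\|_{L^2}$ is bounded in $n$, and $r\in L^2$.

(b) Since $r\in L^2$ and $r'=q-r^2$, the Fourier transform shows that, for $s\ge0$,
\[
r^2\in H^{s-1}\quad\Longrightarrow\quad r\in H^{\min(\beta,s)}.
\]
We may take $s=1/3$, because $r^2\in L^1\subset H^{-2/3}$. If $\beta>1/3$, then
$r\in H^{1/3}\subset L^4$ by the Sobolev embedding, and we may take $s=1$. Finally,
if $r\in H^m$ for an integer $m\ge1$, then $r^2\in H^m$, and we may take $s=m+1$.
After finitely many steps $s\ge\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.sobolev}]
If $q=B(r)$ with $r\in H^\beta$, then $L_q\ge0$, and we take $f=r$, $g=r^2$.
Conversely, if both conditions hold, Theorem \ref{thm.main} gives $q=B(r)$ with
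$r\in L^2_{\loc}$, and Lemma \ref{lemma.reg} gives $r\in H^\beta$.
\end{proof}

\section{Geometry of the Fibres}

We now prove Theorem \ref{thm.fibres}, keeping the notation of Section
\ref{sec.phase}. The fibre over $q$ is parametrized by the rotations that move $z$
into the upper half-plane.

\begin{proposition}\label{prop.fibre}
Let $L_q\ge0$ and put $A=[\theta_+-\pi,\theta_-]$. Then
\[
\alpha\mapsto r_\alpha=\rho'/\rho+\rho^{-2}\cot(\theta-\alpha)
\]
is a homeomorphism of $A$ onto $B^{-1}(q)$. In particular, $q\in E_1$ if
$\int_\R\rho^{-2}dx=\pi$, and $q\in E_2$ if $\int_\R\rho^{-2}dx<\pi$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma.id}(a), $B^{-1}(q)$ consists of the logarithmic derivatives of
the positive solutions of $L_qy=0$. Let $y\in H^1_{\loc}$ be any real solution and
put $v=y'-Qy$. Then $v'=-Qy'\in L^1_{\loc}$, so $v$ is locally absolutely continuous
and
\[
(yu-vz)'=y'(u+Qz)-z'(v+Qy)=0 .
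\]
Thus $yu-vz$ is a constant $c$. Multiplying by $\bar z$ and taking imaginary parts,
we get $y=\im(c\bar z)$. The real solutions are therefore the nonnegative multiples
of the functions $\rho\sin(\theta-\alpha)$, $\alpha\in\R$. Such a function is
positive exactly when $\alpha\in A$ modulo $2\pi$, and its logarithmic derivative is
then $r_\alpha$.

On $\R\times A$ we have $0<\theta(x)-\alpha<\pi$. So
$\rho(x)^{-2}\cot(\theta(x)-\alpha)$ is jointly continuous and strictly increasing
in $\alpha$. Hence $\alpha\mapsto r_\alpha$ is a continuous injection of the compact
set $A$ into $L^2_{\loc}$, and so a homeomorphism onto its image.
\end{proof}

\begin{corollary}\label{cor.e1}
For real $r\in L^2_{\loc}$, we have $B(r)\in E_1$ if and only if
$\exp\bigl(-2\int_0^xr\,ds\bigr)$ is integrable on neither $(-\infty,0)$ nor
$(0,\infty)$.
\end{corollary}

\begin{proof}
Take $q=B(r)$ and write $r=r_\alpha$. Then $\exp\int_0^xr\,ds$ is a positive multiple
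of $\rho\sin(\theta-\alpha)$. Up to a constant factor, the substitution $t=\theta(x)$
turns the two integrals into those of $\sin^{-2}(t-\alpha)$ over $(\theta_-,0)$ and
$(0,\theta_+)$. Both diverge exactly when $\theta_-=\alpha$ and
$\theta_+=\alpha+\pi$, that is, when $A=\{\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.fibres}]
The partition follows from Proposition \ref{prop.fibre}. Given $q=B(r)$, let
$r_n=r\mathbf 1_{[-n,n]}$ and $\tilde r_n=r_n+\mathbf 1_{(n,\infty)}$. Corollary
\ref{cor.e1} gives $B(r_n)\in E_1$ and $B(\tilde r_n)\in E_2$. Both distributions
agree with $q$ on $(-n,n)$, so both sequences tend to $q$ in $H^{-1}_{\loc}$.
\end{proof}

\appendix

\section{The Phase of a Point Interaction}\label{app.delta}

Let $q=\lambda\delta$ with $\lambda\in\R$, and take
$Q=\lambda\mathbf 1_{(0,\infty)}$. Then $z=1+ix$ for $x\le0$ and
$z=1+(\lambda+i)x$ for $x\ge0$. Hence
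\[
\theta_-=-\frac\pi2,\qquad\theta_+=\frac\pi2-\arctan\lambda,\qquad
\theta_+-\theta_-=\pi-\arctan\lambda .
\]
It follows that $q\notin\Ran(B)$ for $\lambda<0$, that $q\in E_1$ for $\lambda=0$,
and that $q\in E_2$ for $\lambda>0$. When $\lambda\ge0$, the positive solution
constructed in Section \ref{sec.phase} is $\re z=1+\lambda\max(x,0)$, in agreement
with \cite[Appendix A]{KPST}.

\section{Related Work}\label{app.work}

\noindent\textit{Amplitude and phase:} For continuous $q$, the representation of
solutions as $\rho\sin(\theta-\alpha)$ with $\theta'=\rho^{-2}$ is due to Bohl
\cite{Bohl}. The second formula in \eqref{eq.polar} is a weak form of the
Ermakov--Milne--Pinney equation $\rho''=q\rho+\rho^{-3}$.
\newline$\bullet$ The work closest in method is Bor\r{u}vka's theory of phases
\cite{Boruvka}, together with the papers of Krbi\v{l}a \cite{Krbila} on disconjugacy
and of Ka\v{n}ovsk\'y \cite{Kanovsky} on quadratic functionals. For continuous
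potentials, the fact that disconjugacy corresponds to a total phase of at most $\pi$
is classical, as is the use of the phase as a new variable. We claim no novelty for
either. That theory recovers $q$ pointwise from three derivatives of $\theta$. Here
$\theta$ is only in $H^2_{\loc}$, and Lemma \ref{lemma.id} replaces the pointwise
calculus.
\newline$\bullet$ Harrell and Wong \cite{HW} give a modern account of Bohl's
transformation, including the use of zero-free complex solutions and the associated
factorization of $L_q$. A hyperbolic counterpart of \eqref{eq.polar}, in which
$\rho^2$ is the diagonal Green's function of a small $H^{-1}$ potential, appears in
the work of Killip and Visan \cite{KV}.

\smallskip
\noindent\textit{Positive solutions:} For regular potentials, the equivalence of (ii)
and (iii) is the one-dimensional Allegretto--Piepenbrink theorem; see
\cite[Chapter XI]{Hartman}. Theorems \ref{thm.main}--\ref{thm.fibres} are due to
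\cite{KPST}. Lemma \ref{lemma.id} is standard, and the criterion in Corollary
\ref{cor.e1} is also found in \cite[Section 5]{KPST}.
\newline$\bullet$ Eckhardt, Gesztesy, Nichols, and Teschl \cite[Section 11]{EGNT}
treat oscillation and disconjugacy for general Sturm--Liouville operators with
distributional coefficients.
\newline$\bullet$ Jaye, Maz'ya, and Verbitsky \cite{JMV} work in all dimensions, by
approximation and a priori estimates. They construct positive solutions when the
upper form bound of $-q$ is strictly less than one. Under the bare assumption
$L_q\ge0$ they obtain a Riccati inequality, rather than the equation in (i). The
estimate in Lemma \ref{lemma.reg}(a) is a logarithmic Caccioppoli inequality of the
kind used there. It takes the place of Hartman's argument with Ces\`aro means in
\cite[Lemma 4.1]{KPST}.
\newline$\bullet$ Nachman, Perry, and Tataru \cite[Theorem 6.3]{NPT} prove a
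two-dimensional analogue of Theorem \ref{thm.main} for potentials in
$\dot H^{-1}+L^1$. The proof given here is confined to dimension one.

\end{document}
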